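\documentclass[preprint,aps,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\vsA{{\mathcal A}}
\def\vsB{{\mathcal A'}}
\def\Proof{\noindent{\it Proof.} }

\begin{document}

\title{A short proof of existence and uniqueness for exotic Yang-Mills dilaton gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Anco identifies the most general nonlinear gauge theory of $1$-forms and $2$-forms in four dimensions that combines Yang-Mills, extended Freedman-Townsend, and Chapline-Manton couplings. An elementary and self-contained proof is given. Existence follows from a single variation formula. Necessity of the algebraic conditions on the couplings and uniqueness to all orders follow together, mainly from one lemma about plane waves. The dual dilaton theory and its generalized Chern class coupling are obtained by a change of variables.
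\end{abstract}

\maketitle

\section{Introduction}

Nonlinear gauge theories of $p$-forms can be built from a free theory by adding a cubic vertex and then restoring gauge invariance at each higher power of the fields. For a given vertex, one must find the obstructions, construct a completion when they vanish, and show that there is no other completion.

For massless $1$-forms and $2$-forms in four dimensions, the basic vertices are of Yang-Mills, Freedman-Townsend \cite{FT}, extended Freedman-Townsend \cite{HK1}, and Chapline-Manton \cite{CM} type. Anco \cite[Theorem 4]{Anco} gave the general completion of their sum and showed that it is dual to a Yang-Mills dilaton theory. His result rests on a companion paper \cite{AncoJMP}, where the determining equations are solved order by order to obtain a classification of first-order terms, the obstructions, and uniqueness. The other established approach to such questions is local BRST cohomology \cite{HK2}, which relies on a computation of the characteristic cohomology of the free theory \cite{HKS}.

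In this Letter the theorem is proved directly, with no classification of vertices and no cohomology. The proposed theory is written down for arbitrary couplings, and its gauge variation is expressed through three tensors. Any other completion is then compared with it. The comparison is controlled by the fact that a nonlinear symmetry of the free equations with at most one derivative is a gauge transformation.

Several ingredients are borrowed. The theory itself is Anco's. The auxiliary $1$-form, and the cancellation of its curvature by a variation of the $2$-form, come from Refs.~\cite{FT,HK1,BT}. Constant gauge parameters, commutators, and induction on the first term where two deformations differ are standard devices \cite{Wald,AncoJMP,AncoTorsion}. The plane wave lemma adapts the familiar kinematic reason why free wave equations have no nonlinear symmetries. The simplification lies in using this lemma, with a restriction to a hyperplane, in place of solving the determining equations.

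\section{Preliminaries}

We work in a chart of a four-manifold with a metric of any signature. Let $\sigma=\pm1$ be the value of $*^2$ on odd forms, and recall that ${*\alpha}\wedge\beta={*\beta}\wedge\alpha$ for forms of equal degree. Let $\vsA,\vsB$ be finite-dimensional real vector spaces with nondegenerate metrics, both denoted $g$. Their elements are written $u,v,w$ and $u',v'$. When forms are inserted into a multilinear map, they are wedged in the order written, subscripts first.

The fields $\Phi=(A,B)$ are an $\vsA$-valued $1$-form and an $\vsB$-valued $2$-form, with $F=dA$ and $H=dB$. The gauge parameters $\epsilon=(\xi,\chi)$ are an $\vsA$-valued function and an $\vsB$-valued $1$-form. Put
\[
\langle\Phi_1,\Phi_2\rangle=g(*dA_1,dA_2)+g(*dB_1,dB_2).
\]
The linear theory is
\begin{equation}
L_2=\tfrac12\langle\Phi,\Phi\rangle,\qquad \delta^0_\epsilon\Phi=d\epsilon ,
\end{equation}
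and a {\it free solution} is a solution of $d{*d}\Phi=0$.

\subsection{Deformations}

A {\it local} expression is a polynomial in the components of $\Phi,\epsilon$ and their derivatives, with smooth coefficients. Its {\it degree} is its degree in $\Phi$. Its {\it order} is the largest total number of derivatives in a monomial. We write $\simeq$ for equality modulo $d$ of a local form. If a $4$-form $V$ is homogeneous of degree $n>0$, with variational derivative $E(V)$, then $nV\simeq\Phi\cdot E(V)$. Hence $V\simeq0$ if and only if $E(V)=0$.

A {\it deformation} is a pair of formal series $L=L_2+L_3+\cdots$ and $\delta_\epsilon=\delta^0_\epsilon+\delta^1_\epsilon+\cdots$, indexed by degree, with $\delta_\epsilon$ linear in $\epsilon$ and $\delta_\epsilon L\simeq0$. As is customary, $L$ has order at most two and $\delta_\epsilon\Phi$ has order at most one. This bound is not spelled out in Ref.~\cite{Anco}, but uniqueness fails if one more derivative is allowed (Sec.~\ref{remarks}). Covariance is not assumed. Two deformations are {\it equivalent} if they are related by exact terms and by formal substitutions $\Phi\to\Phi+X(\Phi)$, $\epsilon\to\epsilon+Z_\epsilon(\Phi)$ of order zero, where $X$ starts in degree two and $Z_\epsilon$ in degree one.

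The couplings consist of
\begin{itemize}
\item[(i)] a skew bracket on $\vsA$ with $g(u,[v,w])$ totally skew (Yang-Mills);
\item[(ii)] a skew bracket on $\vsB$ (Freedman-Townsend);
\item[(iii)] a linear map $b:\vsB\to{\rm End}\,\vsA$ (extended Freedman-Townsend);
\item[(iv)] a trilinear form $e_{u'}(u,v)$, symmetric in $u,v$ (Chapline-Manton).
\end{itemize}
We merge (i)--(iii) into one skew bracket on $\vsA\oplus\vsB$ by setting $[u',v]=b(u')v$. The combined first-order deformation is
\begin{equation}\label{first}
\begin{aligned}
&L_3=\tfrac12g(*F,[A,A])+\tfrac12g(B,[*H,*H])+g(*F,[*H,A])-e_{*H}(A,F),\\
&\delta^1_\epsilon A=[A+{*H},\xi],\\
&g(\delta^1_\epsilon B,u')=g(\chi,[*H,u'])-g(*F,[u',\xi])+e_{u'}(A,d\xi).
\end{aligned}
\end{equation}
Proposition 1 of Ref.~\cite{Anco} has $e(F,\xi)$ in place of $e(A,d\xi)$, which amounts to the substitution $\chi\to\chi+e(A,\xi)$. It also prints the second term of $L_3$ with the opposite sign. Our sign is the one given by the full Lagrangian of that paper.

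Three tensors are quadratic in the couplings:
\begin{align*}
j(z_1,z_2,z_3)&=[z_1,[z_2,z_3]]+\text{cyclic terms},\qquad z_i\in\vsA\oplus\vsB,\\
\iota_{u'}(u,v;w)&=e_{u'}([u,w],v)+e_{u'}(u,[v,w]),\\
m_{u'v'}(u,v)&=\big\{e_{u'}([v',u],v)+e_{u'}(u,[v',v])-(u'\leftrightarrow v')\big\}-e_{[u',v']}(u,v).
\end{align*}
The quadratic relations in Eqs.~(2.7)--(2.11) of Ref.~\cite{Anco} are
\begin{equation}\label{cond}
j=0,\qquad \iota=0,\qquad m=0 .
\end{equation}
They say that $\vsA\oplus\vsB$ is a semidirect product of Lie algebras, and that $e$ is a $1$-cocycle on $\vsB$ with values in the invariant symmetric forms on $\vsA$. We do not assume them yet.

\subsection{Two facts about free solutions}

In this subsection the metric and all coefficients are constant.

The first fact will be called the {\it slice test}. Let $t$ be one of a set of orthonormal coordinates, and take the free solution $\Phi=\Phi_0+t\Phi_1$ with $\Phi_0,\Phi_1$ constant. A local form in $\Phi$ then depends only on $t$, so its exterior derivative pulls back to zero on the hyperplane $t=0$. In particular, $F$ pulls back to zero. In contrast, the pullbacks of $A$, $*F$, $*H$ are arbitrary and independent constant forms.

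\begin{lemma}\label{lem}
Let $T$ and $Y$ be local forms whose terms are at least quadratic in the pair $(\Phi,\epsilon)$. Suppose that the hypotheses below hold for every free solution $\Phi$ and every $\epsilon$.

{\rm(a)} If $dT=0$ and $d{*T}=0$, then every term of $T$ has a factor that is differentiated at least twice.

{\rm(b)} If $Y$ is a $1$-form or $2$-form of order at most one and $d{*d}Y=0$, then $Y=dZ$ identically, with $Z$ of order zero. If also $Y$ contains no derivative of $\Phi$, then $Y$ is independent of $\Phi$.
\end{lemma}

\Proof By polarization, we may take $T$ and $Y$ to be multilinear in two or more pairs $(\Phi,\epsilon)$, and we may allow complex values.

Consider the plane waves $a\exp(p\cdot x)$, $p\ne0$, among these pairs. Their tensors $p\otimes a$ span all possible first derivatives, and so their amplitudes $a$ span all possible values. This is clear for $\epsilon$. For $\Phi$, the waves with $a=p\wedge\eta$ span the first derivatives of closed forms, by the Poincar\'e lemma and because the squares $(p\cdot x)^2$ span the quadratic forms. The waves with $p=dx^1\pm i\,dx^2$ and $a=dx^3$ or $dx^3\wedge dx^4$, in complex orthonormal coordinates taken in any order, then span all field strengths $p\wedge a$.

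(a) On plane waves, $T=\tau\exp(P\cdot x)$ with $P=\sum p_i$. The hypotheses give $P\wedge\tau=0$ and $P\,\lrcorner\,\tau=0$, so $(P\cdot P)\tau=0$. Replace each $p_i$ by $\lambda_ip_i$. If $p_1\cdot p_2\neq0$, then $P\cdot P$ is a nonzero polynomial in the $\lambda_i$, so the polynomial $\tau$ is zero. A small rotation of the first wave, and continuity, remove the restriction on $p_1\cdot p_2$. The coefficient in $\tau$ of a square-free monomial in the $\lambda_i$ is linear in $p_i\otimes a_i$ or in $a_i$, for each $i$. It therefore vanishes for all $p_i,a_i$. These coefficients are exactly the terms of $T$ with no factor differentiated more than once.

(b) Let $Y$ be a $k$-form with symbol $S_0+\sum S_i(p_i)$, where $S_i$ is linear and the amplitudes are suppressed. Part (a) for $T=dY$ gives
\[
p\wedge S_0=0,\qquad p\wedge S_l(q)+q\wedge S_i(p)=0\quad(i\ne l)
\]
for all $p,q$. Thus $S_0=0$. In the second equation put $p=dx^\mu$, contract with $\partial_\mu$, and sum:
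\[
(4-k)S_l(q)+S_i(q)=q\wedge\textstyle\sum_\mu\partial_\mu\lrcorner\,S_i(dx^\mu).
\]
Since $(4-k)^2\ne1$, this equation and its counterpart with $i\leftrightarrow l$ give $S_i(q)=q\wedge Z_i$ for some $(k-1)$-forms $Z_i$ independent of $q$. Then $p\wedge q\wedge(Z_l-Z_i)=0$, so all $Z_i$ equal one form $Z$, and $Y=dZ$. Finally, the terms of $dZ$ with a derivative of $\Phi$ are $dx^\mu\wedge(\partial Z/\partial\Phi)\partial_\mu\Phi$. They vanish only if $\partial Z/\partial\Phi=0$. \hfill$\square$

\section{Construction of the nonlinear theories}

Introduce an auxiliary $\vsB$-valued $1$-form $K$, and put
\[
\Gamma=K+A,\quad \nabla=d+[K,\cdot\,],\quad R=dK+\tfrac12[K,K],\quad J=\nabla A+\tfrac12[A,A].
\]
Then $R+J=d\Gamma+\frac12[\Gamma,\Gamma]$. On $\vsB$-valued forms, define the dual derivative $\nabla'$ by $d\,g(\alpha,\beta)=g(\nabla'\alpha,\beta)+(-1)^kg(\alpha,\nabla\beta)$ for a $k$-form $\alpha$. With the Lagrangian halved, the theory of Ref.~\cite{Anco} is
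\begin{equation}\label{L}
{\mathcal L}=\tfrac12g(*J,J)+\tfrac12\sigma g(*K,K)+g(B,R)-C,\qquad
C=e_K(A,\nabla A+\tfrac13[A,A]),
\end{equation}
with gauge variations $\delta_\epsilon K=0$ and
\begin{equation}\label{gauge}
\begin{aligned}
\delta_\epsilon A&=d\xi+[\Gamma,\xi],\\
g(\delta_\epsilon B,u')&=g(\nabla'\chi,u')-g(*J,[u',\xi])+e_{u'}(A,\nabla\xi)+2e_K(A,[u',\xi]).
\end{aligned}
\end{equation}
The field equation of $K$, which is Eq.~(3.10) of Ref.~\cite{Anco}, reads
\begin{equation}\label{Keq}
\begin{aligned}
&\sigma{*K}+W=\nabla'B,\\
&g(W,u')=e_{u'}(A,\nabla A+\tfrac13[A,A])-g(*J,[u',A])+e_K(A,[u',A]).
\end{aligned}
\end{equation}
It is linear and algebraic in $K$. Iteration gives a unique formal solution $K={*H}+\cdots$, of order one. Substituting it into Eqs.~\eqref{L} and \eqref{gauge} defines series $(L,\delta)$ in $\Phi$ alone. They obey the derivative bounds, and they begin with the linear theory and the terms \eqref{first}. Since $K$ solves its own field equation, its induced variation changes ${\mathcal L}$ only by an exact form. Thus $\delta_\epsilon L$ can be computed with $K$ held fixed.

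\begin{proposition}\label{exist}
If the relations \eqref{cond} hold, then $\delta_\epsilon L\simeq0$. For arbitrary couplings, $\delta_\epsilon L\simeq\Delta_\epsilon$ up to terms of degree four and higher, where
\begin{equation}\label{defect}
\begin{aligned}
\Delta_\epsilon={}&\tfrac16g(\chi,j(K,K,K))+\tfrac12g(*F,j(\Gamma,\Gamma,\xi))\\
&-\iota_K(A,F;\xi)-\tfrac13\iota_K(d\xi,A;A)-\tfrac12m_{KK}(A,d\xi)
\end{aligned}
\end{equation}
is evaluated at $K=*H$.
\end{proposition}

\Proof Without the Jacobi identity, the Bianchi and Ricci identities read
\[
\nabla R=\tfrac16j(K,K,K),\qquad
\delta_\epsilon J=(d+[\Gamma,\cdot\,])^2\xi=[R+J,\xi]+\tfrac12j(\Gamma,\Gamma,\xi).
\]
Below, dots stand for terms of degree at least four that contain $j$ or $\iota$. We have $\nabla[A,\xi]=[\nabla A,\xi]-[A,\nabla\xi]$ and $2[A,[A,\xi]]=[[A,A],\xi]$, up to terms in $j$. Hence
\[
\delta_\epsilon C=e_K(\nabla\xi,\nabla A)+e_K(A,[R,\xi])
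+\iota_K(A,F;\xi)+\tfrac13\iota_K(d\xi,A;A)+\cdots .
\]
The Leibniz rule gives
\begin{equation}\label{leibniz}
d\,e_K(A,\nabla\xi)=(e_R+\tfrac12m_{KK})(A,\nabla\xi)-e_K(\nabla\xi,\nabla A)+e_K(A,[R,\xi])+\cdots .
\end{equation}
Adding these two equations removes the term $e_K(\nabla\xi,\nabla A)$. The terms containing $R$ in the variation of $\frac12g(*J,J)-C$ are then
\[
g(*J,[R,\xi])-e_R(A,\nabla\xi)-2e_K(A,[R,\xi]),
\]
and they cancel against the $\xi$ terms of $g(\delta_\epsilon B,R)$. Also $g(*J,[J,\xi])=0$ by (i), and $g(\nabla'\chi,R)\simeq g(\chi,\nabla R)$. Every remaining term contains $j$, $\iota$ or $m$, and those of lowest degree make up $\Delta_\epsilon$. \hfill$\square$

\begin{theorem}\label{main}
The first-order deformation \eqref{first} extends to a deformation if and only if the relations \eqref{cond} hold. In that case every extension is equivalent, to all orders, to the theory $(L,\delta)$ defined by Eqs.~\eqref{L}--\eqref{Keq}.
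\end{theorem}

Proposition~\ref{exist} proves existence. The rest is proved in the next section.

\section{Obstructions and uniqueness}

Throughout this section $K=*H$, so that $dK=0$ on free solutions.

\begin{proposition}\label{compare}
Let $V$ be a $4$-form, homogeneous of degree $n\ge4$ and of order at most two. Let $Y_\epsilon=(Y^A,Y^B)$ be a field variation that is linear in $\epsilon$, homogeneous of degree $n-2$, and of order at most one. Suppose that
\begin{equation}\label{noether}
\delta^0_\epsilon V+\langle\Phi,Y_\epsilon\rangle\simeq\Delta_\epsilon ,
\end{equation}
where $\Delta_\epsilon$ is either zero or, when $n=4$, the expression \eqref{defect}. In the latter case the relations \eqref{cond} hold. In both cases there are $X$ and $Z_\epsilon$ of order zero such that
\[
Y_\epsilon=\delta^0_\epsilon X+dZ_\epsilon,\qquad V\simeq-\langle\Phi,X\rangle .
\]
\end{proposition}

\Proof In Steps 1--5 the metric and all coefficients are constant. Vary Eq.~\eqref{noether} about a free solution $\Phi$ in a compactly supported direction $\psi$, and integrate. This gives
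\begin{equation}\label{weak}
\int\delta_\psi\delta^0_\epsilon V+\int\langle\psi,Y_\epsilon\rangle=\int\delta_\psi\Delta_\epsilon .
\end{equation}
In the case $\Delta_\epsilon=0$, begin at Step 3 and read $m$ as zero.

{\it Step 1: $j=0$.}
Integrate Eq.~\eqref{noether} on a free solution, with $\xi=0$ and $\chi$ of compact support. This shows that $j(K,K,K)$ is a multiple of $dE_B(V)$, where $E_B(V)$ is the variational derivative with respect to $B$. By the slice test, $j$ vanishes on $\vsB$.

Next take $\xi$ constant and $\chi=0$, so that $V$ drops out of Eq.~\eqref{weak}. Let $\psi$ vary only $A$. Integration by parts gives, for all $u\in\vsA$,
\begin{equation}\label{rigid}
g(d{*T},u)=2\iota_K(F,u;\xi)-g(*F,j(\Gamma,u,\xi)),\qquad
T=dY^A-\tfrac12j(\Gamma,\Gamma,\xi).
\end{equation}
In the slice test, $d{*T}$ and $F$ pull back to zero while $*F$ and $\Gamma$ are arbitrary. Hence $j(\,\cdot\,,u,\xi)=0$.

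Now put $A=0$. Then $T=dY^A-\frac12j(K,K,\xi)$ is closed, and $d{*T}=0$ by Eq.~\eqref{rigid}. By Lemma~\ref{lem}(a), $T$ vanishes on the fields of the slice test, since they are affine in $t$. That test gives $j(u',v',\xi)=0$. As $j$ is totally skew, all its components vanish.

{\it Step 2: $\iota=0$.}
Equation \eqref{rigid} has become $g(d{*d}Y^A,u)=2\iota_K(F,u;\xi)$. Rescaling $A$, $B$ and the coordinates shows that it still holds with $Y^A$ replaced by its part $Y_0(A,B)$ that is bilinear in the undifferentiated fields $A$ and $B$. For $A=d\xi'$ the right side vanishes. By Lemma~\ref{lem}(b), $Y_0(d\xi',B)$ is independent of $B$. So $Y_0=0$, and therefore $\iota=0$.

{\it Step 3: construction of $Z_\epsilon$.}
We now have $\Delta_\epsilon=-\frac12m_{KK}(A,d\xi)$. Hence Eq.~\eqref{weak} gives $d{*d}Y_\epsilon=0$ whenever $d\epsilon=0$. For constant $\epsilon$, Lemma~\ref{lem}(b) gives $Y_\epsilon=dZ_\epsilon$, with $Z_\epsilon$ linear in $\epsilon$. Use the same formula for $Z_\epsilon$ when $\epsilon$ is arbitrary, and subtract $dZ_\epsilon$ from $Y_\epsilon$. This leaves Eq.~\eqref{noether} unchanged.

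Every term of $Y_\epsilon$ now has its one derivative on $\epsilon$. If $\epsilon$ is closed and affine in the coordinates, the last part of Lemma~\ref{lem}(b) gives $Y_\epsilon=0$. Therefore $Y_\epsilon=N(\Phi)\,d\epsilon$ for a matrix $N$ of order zero.

{\it Step 4: $m=0$, and construction of $X$.}
Apply $\delta^0_{\epsilon'}$ to Eq.~\eqref{weak}, which is allowed because $d\epsilon'$ is a free solution. Antisymmetrize in $\epsilon,\epsilon'$, so that $V$ drops out. With $\Omega=\delta^0_{\epsilon'}Y_\epsilon-\delta^0_\epsilon Y_{\epsilon'}$, the result is
\[
\int\langle\psi,\Omega\rangle=\int\delta_\psi\,m_{KK}(d\xi,d\xi')=\int\langle\psi,(0,Q)\rangle,
\qquad g(Q,u')=2m_{u'K}(d\xi,\xi').
\]
Thus $\Omega-(0,Q)$ is a free solution. Fix an affine $\epsilon$. Then $\Omega-(0,Q)$ has constant coefficients and order at most one in $(\Phi,\epsilon')$, so it equals some $dZ'$ by Lemma~\ref{lem}(b). For constant $\epsilon'$ we have $\Omega=0$, so $Q$ is $d$ of a local form. The slice test gives $m=0$.

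It follows that $\Omega$ itself is a free solution. It has degree $n-3>0$ and contains no derivative of $\Phi$, so $\Omega=0$ by Lemma~\ref{lem}(b). This is the integrability condition for $N$ to be a Jacobian matrix. Hence $N=\partial X/\partial\Phi$ with $X=N(\Phi)\Phi/(n-1)$, that is, $Y_\epsilon=\delta^0_\epsilon X$.

{\it Step 5: the Lagrangian.}
For $V'=V+\langle\Phi,X\rangle$, Eq.~\eqref{noether} reads $\delta^0_\epsilon V'\simeq0$, so $\delta^0_\epsilon E(V')=0$ for all fields. Every constant shift of $\Phi$ has the form $d\epsilon$. Hence $E(V')$ contains no undifferentiated field. But it has degree $n-1\ge3$ and order at most two. So $E(V')=0$ and $V'\simeq0$.

{\it Step 6: variable coefficients.}
Split Eq.~\eqref{noether} into sectors according to the number $s$ of factors $B$ or $\chi$. In each sector all terms of $\Delta_\epsilon$ have the same order $r_s$, namely $1,2,3,3$ for $s=0,1,2,4$. In the other sectors $\Delta_\epsilon$ vanishes.

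Suppose that in a given sector $V$ and $Y_\epsilon$ have orders at most $r-1$ and $r-2$. Initially this holds with $r=3$. Keep only their terms of exactly these orders, and freeze the coefficients and the metric at a point. A derivative falling on a coefficient gives a term of lower order. So, by the criterion $E(\cdot)=0$ for exactness, the frozen terms satisfy the constant coefficient equation \eqref{noether}, with the order $r$ part of $\Delta_\epsilon$ on the right.

If that part is zero, Steps 3--5 supply $X$ and $Z_\epsilon$ at each point. The linear map $(X,Z_\epsilon)\mapsto\delta^0_\epsilon X+dZ_\epsilon$ does not involve the metric. It is injective, because the terms with a derivative of $\Phi$ determine $Z_\epsilon$. Hence $X$ and $Z_\epsilon$ depend smoothly on the point, belong to the given sector, and vanish unless $r=3$. Replace $Y_\epsilon$ by $Y_\epsilon-\delta^0_\epsilon X-dZ_\epsilon$, and $V$ by $\frac1n\Phi\cdot E(V+\langle\Phi,X\rangle)$. This preserves Eq.~\eqref{noether} and lowers $r$ by one.

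Repeat until $r=r_s$ in the sectors where $\Delta_\epsilon\ne0$, and $V=Y_\epsilon=0$ in the others. The sum of the frozen terms then satisfies Eq.~\eqref{noether} with the whole of $\Delta_\epsilon$, so the relations \eqref{cond} follow from the constant coefficient case. Thus $\Delta_\epsilon=0$ in every sector, and the reduction ends with $V=Y_\epsilon=0$. \hfill$\square$

\medskip
\noindent{\it Proof of Theorem~\ref{main}.}
Let $(\hat L,\hat\delta)$ be a deformation extending \eqref{first}. Suppose it agrees with $(L,\delta)$ below degree $n$ in the Lagrangian and below degree $n-2$ in the gauge variation, as it does for $n=4$. Put
\[
V=L_n-\hat L_n,\qquad Y_\epsilon=(\delta^{n-2}_\epsilon-\hat\delta^{n-2}_\epsilon)\Phi .
\]
By Proposition~\ref{exist}, for $n=4$ the terms of degree $n-1$ in $\delta_\epsilon L-\hat\delta_\epsilon\hat L$ give Eq.~\eqref{noether} with right side \eqref{defect}. So the relations \eqref{cond} hold. Then $\delta_\epsilon L\simeq0$, and for every $n$ we obtain Eq.~\eqref{noether} with right side zero.

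Take $X$ and $Z_\epsilon$ from Proposition~\ref{compare}, and substitute $\Phi\to\Phi-X$, $\epsilon\to\epsilon+Z_\epsilon$ in $(\hat L,\hat\delta)$. This preserves the derivative bounds and the lower terms. It adds $-\langle\Phi,X\rangle\simeq V$ to $\hat L_n$, and it adds $Y_\epsilon$ to $\hat\delta^{n-2}_\epsilon\Phi$. The two theories now agree to one more degree. The successive substitutions have increasing degree, so they compose to a formal equivalence. \hfill$\square$

\section{Geometrical formulation}

Assume the relations \eqref{cond}. Let ${\mathcal G}$ be the simply connected group with Lie algebra $\vsB$, and let $\rho:{\mathcal G}\to{\rm Aut}\,\vsA$ integrate $b$. The field equation of $B$ is $R=0$, so locally $K=U^{-1}dU$ for a ${\mathcal G}$-valued sigma field $U$. Inserting this into Eq.~\eqref{L} gives the dual Lagrangian $L^{\rm dual}(U,A)$ of Ref.~\cite{Anco}.

With $\rho=\rho(U)$ we have $\nabla=\rho^{-1}d\rho$ as operators on $\vsA$-valued forms. For fixed $u,v$, consider the $1$-form $e_K(\rho^{-1}u,\rho^{-1}v)$ on ${\mathcal G}$ itself. By the Leibniz rule, as in Eq.~\eqref{leibniz}, its exterior derivative is $(e_R+\frac12m_{KK})(\rho^{-1}u,\rho^{-1}v)=0$. We can therefore define symmetric forms $\gamma$ and $\theta$ on $\vsA$, depending on $U$, by
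\[
\gamma(u,v)=g(\rho^{-1}u,\rho^{-1}v),\qquad
d\theta(u,v)=e_K(\rho^{-1}u,\rho^{-1}v),\qquad \theta|_{U=1}=0 .
\]
Both are invariant under the bracket of $\vsA$, because $g$ and $e$ are invariant and $\rho$ acts by automorphisms.

\begin{theorem}
The theory \eqref{L} is locally equivalent to the theory of $U$ and the Yang-Mills field $\tilde A=\rho A$, with curvature $\tilde F=\rho J$, given by
\begin{equation}\label{dual}
L^{\rm dual}\simeq\tfrac12\sigma g(*K,K)+\tfrac12\gamma(*\tilde F,\tilde F)+\theta(\tilde F,\tilde F).
\end{equation}
The sigma field couples to a dilaton term and to the generalized Chern form $e(J,J)$:
\begin{equation}\label{Ueq}
\sigma g(\nabla'{*K},u')=g(*J,[u',J])-e_{u'}(J,J).
\end{equation}
\end{theorem}

\Proof The field equation of $A$ is the same in both theories. Since $\nabla'$ is flat, Eq.~\eqref{Keq} can be solved locally for $B$ if and only if $\nabla'(\sigma{*K}+W)=0$. The solution is unique up to a gauge term $\nabla'\chi$. This solvability condition is the field equation of $U$ at fixed $A$, because $\delta U=U\eta$ gives $\delta K=\nabla\eta$. Thus solutions correspond, up to these gauge terms and constant left translations of $U$.

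In the new variables $C=(d\theta)(\tilde A,d\tilde A+\frac13[\tilde A,\tilde A])$. The ordinary Chern-Simons identity gives
\[
d\big\{\theta(\tilde A,d\tilde A+\tfrac13[\tilde A,\tilde A])\big\}=C+\theta(\tilde F,\tilde F),
\]
which proves Eq.~\eqref{dual}. Now vary $U$ at fixed $\tilde A$. Then $\delta J=-[\eta,J]$ and $(\delta\theta)(\tilde F,\tilde F)=e_\eta(J,J)$, which gives Eq.~\eqref{Ueq}. \hfill$\square$

\medskip
The variations of $U$ at fixed $A$ and at fixed $\tilde A$ agree when the field equation of $A$ holds. Comparing them gives
\[
g(\nabla'W,u')=e_{u'}(J,J)-g(*J,[u',J]),
\]
which is the generalized Chern-Simons relation in Proposition 5 of Ref.~\cite{Anco}.

\section{Concluding remarks}\label{remarks}

The proof applies to every spacetime metric and to internal metrics of any signature, and it needs no semisimplicity. Necessity of the relations \eqref{cond} used gauge invariance only through cubic degree. The second-order obstructions in Theorem 2 of Ref.~\cite{Anco} have therefore been derived as well.

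The derivative bound in Theorem~\ref{main} is sharp. When $\dim\vsB\ge3$, there is a quartic vertex $k_{a'b'c'a}\,{*H}^{a'}{*H}^{b'}{*H}^{c'}A^a$ with three derivatives, which Henneaux and Knaepen \cite{HK1} complete to all orders. The resulting theory has no cubic term. Yet its source term in the equation for $A$ fails the slice test, so the vertex cannot be removed by a substitution $\Phi\to\Phi+X$.

Finally, Eq.~\eqref{dual} has the form familiar from supergravity, with gauge couplings and theta angles that depend on scalar fields. When the cocycle $e$ is a coboundary, the theta term equals $c(J,J)$ to within an exact form, for a constant invariant form $c$. For abelian $\vsA$ this is the Chapline-Manton term used by Brandt and Theis \cite{BT}.

\end{document}
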